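\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\E}{\textsf{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\rd}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{A short variation on a theme by Gallager and Nakibo\u{g}lu}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallager and Nakibo\u{g}lu (2008) showed that on a Gaussian channel with
ideal feedback, the least error probability at a rate below capacity is
the reciprocal of a tower of exponentials. The height of the tower grows
linearly with block length, and they found the slope. Their upper and
lower bounds are given short proofs here, with slightly better constants.
The main simplification is in the lower bound. Fixing the last input to
a decoder gives a decoder for a shorter block, and one use of Jensen's
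inequality then limits what a single transmission can accomplish, for
any number of messages. The upper bound needs only the mean-square error
of the receiver's estimate. A separate argument then shows that the
height of the tower stays within a constant of its linear term.
\end{abstract}

\section{Introduction}
This note concerns fixed-length block codes for the discrete-time Gaussian
channel with ideal feedback and a constraint on expected energy. In 1956,
Elias \cite{Elias} showed that repeatedly sending the receiver's
estimation error makes the mean-square error fall geometrically. In 1966,
Schalkwijk and Kailath \cite{SK}, \cite{Schalk} obtained doubly
exponential error probabilities from linear schemes of this kind. Kramer
\cite{Kramer} and Zigangirov \cite{Zig} reached every fixed exponential
order. Gallager and Nakibo\u{g}lu \cite{GN} then proved that the best order
at block length $n$ is $an+o(n)$, with an explicit coefficient $a$. Later
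work has treated rate-limited feedback \cite{MGW}, very short blocks
\cite{ANK}, and minimum energy \cite{PPV}, but we know of no proof of the
matching bounds other than that of \cite{GN}.

Our first aim is to simplify the lower bound. The argument in \cite{GN}
begins with two messages, optimizes the last transmission, and averages
the exact error formula for binary detection. It reaches $M$ messages
through a lemma that partitions the message set according to the channel
output. The resulting binary encoder is randomized, so the two-message
argument must then be extended to cover it. All of these steps are
replaced here by Lemma \ref{lem:step}. The Fano bound that starts the
recursion is kept from \cite{GN}.

Our second aim is to shorten the upper bound. Its two mechanisms, linear
refinement and then retransmission of an integer error, are those of
\cite{Zig} and \cite{GN}. We arrange them so that the transmitter follows
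one rule throughout. The analysis then needs no Gaussian source, no exact
error formula for pulse amplitude modulation, and no sum over quantization
cells.

Section \ref{sec:model} states the result, and Sections \ref{sec:upper}
and \ref{sec:lower} prove it from textbook facts alone. Section
\ref{sec:const}, which is not needed for that proof, improves $an+o(n)$
to $an+O(1)$.

\section{The feedback channel and the Gallager-Nakibo\u{g}lu result}
\label{sec:model}
The message $U$ is uniform on $\{1,\ldots,M\}$, where $M\ge2$. At time $i$
the transmitter sends $X_i=f_i(U,\Y_1^{i-1})$ and the receiver observes
$Y_i=X_i+Z_i$. The $Z_i$ are $\mathcal N(0,1)$ and are independent of each
other and of $U$. A code of length $n$ and power $S$ must satisfy
\[
\sum_{i=1}^n S_i\le\En,\qquad\text{where } S_i=\E[X_i^2]
\text{ and } \En=nS.
\]
Its error probability, averaged over messages, is $P_e$. Its rate
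$R=(\ln M)/n$ is assumed to be less than $C=\frac12\ln(1+S)$.

The function $\phi(\nu)=\frac{\nu}{2}\ln(1+S/\nu)$ is concave and
increases from $\phi(0)=0$ to $\phi(1)=C$. Define
\[
a=1-\phi^{-1}(R),\qquad b=\frac{a}{C-R},\qquad
\ell=\lfloor an-2b\rfloor,\qquad m=\lceil an+b\rceil,
\]
and let $g_0(x)=x$ and $g_{j+1}(x)=\exp(g_j(x))$.

In the broadband case the number of channel uses is unlimited. For
duration $T$, power $\mathcal P$ and rate $R_\infty$, we then have
$\En=\mathcal PT$ and $\ln M=TR_\infty$, and the capacity is
$C_\infty=\mathcal P/2$.

\begin{theorem}\label{thm:main}
(i) If $\ell\ge0$, there is a code whose error probability for each
message is at most $1/g_{\ell+1}(2)$.

(ii) If $m\le n$, every code satisfies
\[
P_e\ \ge\ \frac{nS}{g_m\!\left(\max\left\{\frac{n^2SR}{1-\ln2},\,9\right\}\right)}.
\]

(iii) In the broadband case, zero error probability is achievable whenever
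$T(C_\infty-R_\infty)\ge2$.
\end{theorem}

For given $S$ and $R$, the conditions on $\ell$ and $m$ hold for all large
$n$. Each part implies its counterpart in \cite{GN}. There, the coefficient
of $b$ in $\ell$ is $\ln(2e^3/\sqrt3)\approx3.14$, the numerator in (ii) is
$nS/2$, and the threshold in (iii) is about $4.14$.

The meaning of $\ell$ and $m$ is seen from the capacity of $k$ channel uses
that share all of the energy,
\[
\Gamma(k)=\frac k2\ln\left(1+\frac{\En}{k}\right),\qquad\Gamma(0)=0.
\]
For $\En=nS$ this equals $n\phi(k/n)$. The line through $(1-a,R)$ and
$(1,C)$ has slope $1/b$. By concavity, $\phi$ lies above this line on
$[1-a,1]$ and below it on $[0,1-a]$. Under the conditions of (i) and (ii)
respectively, it follows that
\begin{equation}\label{chord}
\Gamma(n-\ell)\ge\ln M+2,\qquad\qquad \Gamma(n-m)\le\ln M-1.
\end{equation}
Thus about $(1-a)n$ uses are needed before the message can be decoded
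reliably. We show that each remaining use is worth one exponential.

\section{A strategy with one transmitter rule}\label{sec:upper}
The receiver keeps a real estimate $V_i$ of $U$, starting from
$V_0=(M+1)/2$. The transmitter knows this estimate through the feedback
and always sends the amplified error,
\[
X_i=d_i\,(U-V_{i-1}).
\]
Before some time $k\ge1$, the receiver makes the linear least-squares
correction. From time $k$ on, it rounds.\footnote{Linear least-squares
refinement of the message itself, followed by one transmission of the
integer error, is also used in \cite{ANK}.} With
$\rd t=\lfloor t+\frac12\rfloor$, $s=(\En-2)/k$ and $D_i=\E[(U-V_i)^2]$,
the rules are
\begin{align}
V_i&=V_{i-1}+\frac{s}{1+s}\,\frac{Y_i}{d_i},
 & d_i^2&=s/D_{i-1}, && i<k,\label{linear}\\
V_i&=\rd{V_{i-1}+\frac{Y_i}{d_i}},
 & d_i^2&=24\,g_{i-k}(2), && i\ge k.\label{round}
\end{align}
Rounding makes $D_i$ exponentially small in $d_i^2$, so the next gain can
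be exponentially large at little cost in energy. The following lemma
makes this precise.

\begin{lemma}\label{lem:round}
If $Z\sim\mathcal N(0,1)$ and $d\ge2$, then
$\E[\rd{Z/d}^2]\le2e^{-d^2/8}$.
\end{lemma}
\begin{IEEEproof}
If $|\rd t|=j\ge1$, then $j-1\le|t|-\frac12$, and so
$j^2\le e^{2(j-1)}\le\exp[\frac{d^2}{2}(|t|-\frac12)]$. Hence
\[
\rd{Z/d}^2\le e^{-d^2/4}\left(e^{dZ/2}+e^{-dZ/2}\right).
\]
Now use $\E[e^{\pm dZ/2}]=e^{d^2/8}$.
\end{IEEEproof}

\begin{lemma}\label{lem:scheme}
If $\Gamma(k)\ge\ln(2eM)$, the strategy satisfies
$\sum_{i=1}^\infty S_i\le\En$. Moreover, for each message $u$ and each
$j\ge0$,
\[
\Pr(V_{k+j}\ne U\mid U=u)\le1/g_{j+1}(2).
\]
\end{lemma}
\begin{IEEEproof}
Note that $s>0$, since $\En\ge2\Gamma(k)>2$. For $i<k$, (\ref{linear})
gives $S_i=s$ and
\[
U-V_i=\frac{X_i-sZ_i}{(1+s)d_i},\qquad\text{so}\qquad
D_i=\frac{s+s^2}{(1+s)^2d_i^2}=\frac{D_{i-1}}{1+s}.
\]
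The slope of $\ln(1+x)$ is at most $1$ for $x\ge0$, so
$\frac k2\ln(1+s)\ge\Gamma(k)-1\ge\ln(2M)$. Since $D_0\le M^2/12$,
\[
S_k=48D_{k-1}\le\frac{4M^2}{(1+s)^{k-1}}\le1+s.
\]
The first $k$ transmissions therefore use energy at most $ks+1=\En-1$.

For $i\ge k$, the number being rounded in (\ref{round}) is $U+Z_i/d_i$.
Thus $V_i-U=\rd{Z_i/d_i}$, an integer independent of $U$. By Lemma
\ref{lem:round},
\[
\Pr(V_{k+j}\ne U\mid U=u)\le D_{k+j}\le\frac{2}{g_{j+1}(2)^3}
\le\frac1{g_{j+1}(2)}.
\]
For $j\ge1$ this also gives
$S_{k+j}=24g_j(2)D_{k+j-1}\le48/g_j(2)^2$. Since $g_{j+1}(2)\ge4g_j(2)$
for $j\ge1$, these energies sum to at most
$48e^{-4}\cdot\frac{16}{15}<1$.
\end{IEEEproof}

\subsection{The finite-bandwidth case}
Since $\ln(2e)<2$, (\ref{chord}) shows that Lemma \ref{lem:scheme} applies
with $k=n-\ell$. The decision $V_n$, with a value outside the message set
counted as an error, proves part (i).

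\subsection{The broadband case}
Here $\Gamma(k)\to\En/2\ge\ln M+2$ as $k\to\infty$, so Lemma
\ref{lem:scheme} applies for some finite $k$. Stopping late enough achieves
any positive error probability. If the strategy never stops, the
Borel-Cantelli lemma shows that, with probability one, $V_i=U$ and $X_i=0$
for all large $i$. The decision $\lim_iV_i$ proves part
(iii).\footnote{Polyanskiy, Poor and Verd\'u \cite{PPV} have shown by
another method that a single bit can be sent with zero error at the
Shannon limit of energy.}

\section{A lower bound for any number of messages}\label{sec:lower}
Now fix an arbitrary code. Let $p_i$ be the least error probability of any
rule that decides $U$ from $\Y_1^i$. Thus $p_0=1-1/M\ge\frac12$ and
$P_e\ge p_n$.

\subsection{The effect of one channel use}
Suppose that a decoder for time $i$ is given a constant $y$ in place of
$Y_i$. It becomes a decoder for time $i-1$, and so it fails with
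probability at least $p_{i-1}$. Conditional on that failure, the
transmitter can afford a mean energy of only $S_i/p_{i-1}$. This limits
how unlikely it can make the output $y$.\footnote{Removing one step at a
time is in the spirit of round elimination in communication complexity
\cite{MNSW}. For discrete channels with positive transition probabilities,
a one-step bound on the error probability is used in \cite{BNRT}.}

\begin{lemma}\label{lem:step}
For $1\le i\le n$,
\[
p_i\ \ge\ \frac{p_{i-1}}2\exp\left(-\frac{2S_i}{3p_{i-1}}\right)>0.
\]
\end{lemma}
\begin{IEEEproof}
By induction, $p_{i-1}>0$. Let $\psi$ be an optimal rule at time $i$. For
each real $y$, the event $A_y=\{\psi(\Y_1^{i-1},y)\ne U\}$ has probability
$q_y\ge p_{i-1}$. By Jensen's inequality, conditional on $A_y$,
\begin{equation}\label{jensen}
\E\left[\mathbf 1_{A_y}e^{-2X_i^2/3}\right]
\ge q_y\exp\left(-\frac{2S_i}{3q_y}\right)
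\ge p_{i-1}\exp\left(-\frac{2S_i}{3p_{i-1}}\right).
\end{equation}
Given $U$ and $\Y_1^{i-1}$, the density of $Y_i$ is $\xi(y-X_i)$, where
$\xi$ is the standard normal density. Also
$(y-x)^2\le4y^2+\frac43x^2$, the difference being $(3y+x)^2/3$. Therefore
\[
p_i=\int\E\left[\mathbf 1_{A_y}\,\xi(y-X_i)\right]dy
\ \ge\int\xi(2y)\,\E\left[\mathbf 1_{A_y}e^{-2X_i^2/3}\right]dy.
\]
Substitute (\ref{jensen}) and use $\int\xi(2y)\,dy=\frac12$.
\end{IEEEproof}

To iterate the lemma, let $B>0$ be any upper bound on all the $S_i$. If
$B/p_{i-1}\le v$ and $v\ge9$, then
\[
B/p_i\le2v\,e^{2v/3}\le e^v.
\]
The last step holds because $e^{v/3}/v$ increases for $v\ge3$ and
$e^3/9>2$. By induction, for $0\le k\le n$,
\begin{equation}\label{tower}
p_n\ \ge\ \frac{B}{g_{n-k}\left(\max\{B/p_k,\,9\}\right)}.
\end{equation}

\subsection{Starting the recursion}
With $h$ denoting differential entropy, the information carried at time
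$i$ is
\begin{equation}\label{info}
I_i=I(U;Y_i\mid\Y_1^{i-1})\le h(Y_i)-h(Z_i)\le\tfrac12\ln(1+S_i).
\end{equation}
The chain rule and concavity give $I(U;\Y_1^k)\le\Gamma(k)$. Take $k=n-m$.
By (\ref{chord}) and Fano's inequality,
\[
1\le\ln M-\Gamma(k)\le H(U\mid\Y_1^k)\le\ln2+p_k\,nR.
\]
Thus $p_k\ge(1-\ln2)/(nR)$. Inserting this in (\ref{tower}) with $B=nS$
gives part (ii), and the proof of Theorem \ref{thm:main} is complete.

\section{The exponential order to within a constant}\label{sec:const}
The argument of $g_m$ in part (ii) grows as $n^2$. Replacing it by a
constant adds a slowly growing number of exponentials, and this is the
sublinear term left in \cite{GN}. That term can be removed by two further
observations. A channel use carries little information once the error
probability is small, and a large energy in one channel use is mostly
wasted.

\begin{theorem}\label{thm:const}
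There is a $b'$, depending only on $S$ and $R$, such that every code
satisfies $P_e\ge1/g_{\lceil an+b'\rceil}(2)$.
\end{theorem}
\begin{IEEEproof}
We repeatedly use $g_j(x)\ge e^jx$, which follows from $e^x\ge ex$. In
particular, $g_{\lceil an+b'\rceil}(2)\ge nR$ whenever
$e^{b'}\ge\max\{1,R/a\}$. We may therefore assume $p_n\le1/(nR)$, and
Fano's inequality then gives $\sum_iI_i\ge nR-2$.

Let $c+\lambda x$ be the tangent to $\frac12\ln(1+x)$ at $x=S/(1-a)$. Then
$c>0$, $\lambda>0$, and $R=\phi(1-a)=c(1-a)+\lambda S$. Putting
$J_i=I_i-\lambda S_i$, we have
\begin{equation}\label{total}
\sum_{i=1}^nJ_i\ge c(1-a)n-2.
\end{equation}

We bound $J_i$ in two ways. First, (\ref{info}) gives $J_i\le c$. Second,
let $F$ be the indicator that the optimal decision at time $i-1$ is wrong,
and write $p=p_{i-1}$. Given $F=0$, the past outputs determine $U$. Given
$F=1$, the mean of $X_i^2$ is at most $S_i/p$, and $Z_i$ is still
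independent standard normal noise. Hence
\[
I_i\le H(F)+I(U;Y_i\mid\Y_1^{i-1},F)\le H(F)+p\,(c+\lambda S_i/p).
\]
The inequality $\ln x\le x-1$ gives $p\ln\frac1p\le2\sqrt p-2p$ and
$(1-p)\ln\frac1{1-p}\le p$. Thus $H(F)\le2\sqrt p$, and
\begin{equation}\label{late}
J_i\le(2+c)\sqrt{p_{i-1}}.
\end{equation}

Take $B=9+\max_iS_i$, and let $k$ be the largest integer in $[0,n]$ for
which
\begin{equation}\label{defk}
p_n\ge B/g_{n-k+1}(B).
\end{equation}
The value $0$ qualifies by (\ref{tower}), since $B/p_0\le2B\le g_1(B)$.
We claim that $p_{k+j}\le e^{-j}$ for $0\le j<n-k$. Otherwise
$B/p_{k+j}\le g_j(B)$ for some such $j$, and (\ref{tower}), started at time
$k+j$, shows that $k+1$ also qualifies.

The bounds (\ref{late}) for $i>k$ therefore sum to at most $3(2+c)$, and
the bounds $J_i\le c$ for $i\le k$ sum to $ck$. All of these bounds are
nonnegative. For one index with the largest $S_i$, we use instead
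$J_i\le\frac12\ln B-\lambda(B-9)$, which follows from (\ref{info}).
Comparison with (\ref{total}) yields
\[
c(1-a)n-2\le ck+3(2+c)+\tfrac12\ln B-\lambda(B-9).
\]
Finally, $B\le g_{\lceil\ln B\rceil}(2)$, so (\ref{defk}) gives
$p_n\ge1/g_r(2)$ with
\[
r=n-k+1+\lceil\ln B\rceil
\le an+5+\ln B+\frac{8+\frac12\ln B-\lambda(B-9)}{c}.
\]
Since $\lambda>0$, the terms after $an$ have a finite supremum over
$B\ge9$, and it depends only on $S$ and $R$.
\end{IEEEproof}

\section{Conclusions}
Both bounds come from looking at a single channel use. With fixed energy,
rounding turns a small mean-square error $D$ into one that is exponentially
small in $1/D$. Conversely, no code can make an error probability $p$ more
than exponentially small in $1/p$ in one use, however many messages there
are. Capacity determines the time, about $n\phi^{-1}(R)$, at which this
iteration can begin. The best exponential order is therefore
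$n[1-\phi^{-1}(R)]+O(1)$. We have not tried to determine the bounded term.

\begin{thebibliography}{99}
\bibitem{ANK}
S.~K. Ankireddy, K.~Narayanan, and H.~Kim.
\newblock LightCode: Light analytical and neural codes for channels with
feedback.
\newblock arXiv:2403.10751, 2024.

\bibitem{BNRT}
P.~Berlin, B.~Nakibo\u{g}lu, B.~Rimoldi, and E.~Telatar.
\newblock A simple converse of Burnashev's reliability function.
\newblock {\em IEEE Trans. Inform. Theory}, 55(7):3074--3080, 2009.

\bibitem{Elias}
P.~Elias.
\newblock Channel capacity without coding.
\newblock Quarterly progress report, MIT Research Laboratory of
Electronics, Oct. 1956.

\bibitem{GN}
R.~G. Gallager and B.~Nakibo\u{g}lu.
\newblock Variations on a theme by Schalkwijk and Kailath.
\newblock {\em IEEE Trans. Inform. Theory}, 56(1):6--17, 2010.
\newblock arXiv:0812.2709, 2008.

\bibitem{Kramer}
A.~Kramer.
\newblock Improving communication reliability by use of an intermittent
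feedback channel.
\newblock {\em IEEE Trans. Inform. Theory}, 15(1):52--60, 1969.

\bibitem{MNSW}
P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson.
\newblock On data structures and asymmetric communication complexity.
\newblock {\em J. Comput. System Sci.}, 57(1):37--49, 1998.

\bibitem{MGW}
R.~Mirghaderi, A.~Goldsmith, and T.~Weissman.
\newblock Achievable error exponents in the Gaussian channel with
rate-limited feedback.
\newblock arXiv:1007.1986, 2010.

\bibitem{PPV}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u.
\newblock Minimum energy to send $k$ bits through the Gaussian channel
with and without feedback.
\newblock {\em IEEE Trans. Inform. Theory}, 57(8):4880--4902, 2011.

\bibitem{Schalk}
J.~Schalkwijk.
\newblock A coding scheme for additive noise channels with feedback--II:
Band-limited signals.
\newblock {\em IEEE Trans. Inform. Theory}, 12(2):183--189, 1966.

\bibitem{SK}
J.~Schalkwijk and T.~Kailath.
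\newblock A coding scheme for additive noise channels with feedback--I:
No bandwidth constraint.
\newblock {\em IEEE Trans. Inform. Theory}, 12(2):172--182, 1966.

\bibitem{Zig}
K.~Sh. Zigangirov.
\newblock Upper bounds for the error probability for channels with
feedback.
\newblock {\em Problemy Peredachi Informatsii}, 6(2):87--92, 1970.
\end{thebibliography}
\end{document}
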